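\documentclass[onecolumn,nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}[1]{\smallskip\noindent{\it #1.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Bright holes and fractal boundary of the shadow
in the $\delta=2$ Tomimatsu-Sato space-time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The shadow in the $\delta=2$ Tomimatsu-Sato space-time has so far been
described as a filled dark region, a few per cent flatter than that of a
Kerr black hole. We prove that the difference is topological. For every
spin $0<|q|<1$ and every viewing angle, the shadow has bright holes,
produced by photons that bounce close to the naked singularity and return
to infinity. For an equatorial observer the holes run along both sides of
the horizontal diameter, and the boundary of the shadow has Hausdorff
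dimension larger than one. Their area does not tend to zero with the spin,
so the static limit of the shadow is discontinuous. The derivation is
analytic and uses no expansion around the Kerr metric.
\end{abstract}

\maketitle

\section{Introduction}

Very long baseline interferometry now resolves super-massive black hole
candidates on the scale of their photon orbits~\cite{eht}. To turn such
images into tests of the Cosmic Censorship Conjecture, one has to know what
a naked singularity would look like. A natural benchmark is the $\delta=2$
Tomimatsu-Sato (TS2) solution~\cite{ts}. It solves the vacuum equations
exactly, it has the same two parameters as the Kerr metric, and its ring
singularity is visible from infinity.

Bambi and Yoshida~\cite{by} computed the TS2 shadow numerically. They
obtained a dark region bounded by one closed curve, with axes differing by
up to 6\%, and found no feature associated with the ring. The photon region
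constructed by Kobialko and Gal'tsov~\cite{kg} agrees with this contour, and
the static member of the family has been ray-traced in~\cite{abd,shaikh}.
Poincar\'e sections of bound massive orbits in TS2 appear
regular~\cite{dub}. Chaotic shadows have been found, mostly numerically,
for black hole binaries~\cite{sd}, for the Manko-Novikov and Hartle-Thorne
metrics~\cite{wcj,kp,berens}, and for deformed wormholes~\cite{st}. We are
not aware of such a result for TS2.

In this paper we show that the rotating TS2 shadow is never a filled
region. For $q\neq0$ the singularities absorb at most a set of rays of zero
area on the image plane, and their surroundings act as a mirror. We prove
that this opens holes in the shadow at all spins and inclinations, and that
it makes the boundary fractal for observers near the equatorial plane. The
precise statement is Theorem~\ref{main}.

Two earlier ideas enter. In the Kerr metric only equatorial geodesics reach
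the ring~\cite{carter}, which is why an overspinning Kerr singularity seen
edge-on casts a dark line~\cite{hm}; the ring of TS2 behaves in the same
way. The fractal boundary comes from the mechanism of Lerman~\cite{lerman},
Mielke, Holmes and O'Reilly~\cite{mho}, and Grotta Ragazzo~\cite{gr}, by
which a homoclinic loop of a saddle-center generates horseshoes. We find
such a loop in TS2 and verify the required non-degeneracy for all spins.

Section~\ref{s-ts} recalls the metric. Section~\ref{s-orb} establishes the
properties of the photon orbits that we need, and Sec.~\ref{s-sh} derives
the structure of the shadow. Sections~\ref{s-disc} and~\ref{s-con} contain
the discussion and the conclusions. We set $G_N=c=M=1$.

\section{The rotating $\delta=2$ Tomimatsu-Sato space-time\label{s-ts}}

Let $q=J/M^2$ and $p=\sqrt{1-q^2}$. Reversing $\phi$ if necessary, we take
$0<q<1$. We write the prolate spheroidal coordinates as $x=\cosh u$ and
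$y=\cos\theta$, and define
\begin{gather}
\epsilon=p^2,\qquad \xi=px,\qquad s=\sin^2\theta,\qquad
\Delta=\xi^2-\epsilon,\qquad \Sigma=\Delta+\epsilon s,\nonumber\\
\mu=\Delta^2+\epsilon q^2s^2,\qquad
P=\mu+4\xi(\xi^2+2\xi+\epsilon),\qquad
K=\Delta\Sigma+2\epsilon s(\xi+1).
\end{gather}
The line element is
\begin{gather}
ds^2=-f(dt-\omega\,d\phi)^2+\frac{\rho^2}{f}d\phi^2+N(du^2+d\theta^2),
\nonumber\\
f=\frac AB,\qquad \omega=\frac{2qsC}{A},\qquad
\rho^2=\frac{\Delta s}{4},\qquad N=\frac{\epsilon^2B}{4\Sigma^3}.
\end{gather}
We use the polynomials $A,B,C$ of~\cite{ts,by} in the factorized form due
to Ernst and Perj\'es (see~\cite{perjes,manko}):
\begin{equation}\label{abc}
\epsilon^2A=\mu^2-4q^2\Delta s\Sigma^2,\qquad
\epsilon^2B=\mu P-4q^2s\Sigma K,\qquad
2\epsilon^2C=\mu K-\Delta\Sigma P .
\end{equation}

The global structure is described in~\cite{kh}. The poles $x=1$, $y=\pm1$
are degenerate horizons, joined by a singular segment $x=1$, $|y|<1$. For
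$x>1$, $B$ vanishes only at the ring singularity $y=0$, $\xi=\xi_0$, where
$\xi_0$ is the unique positive root of
\begin{equation}
g(\xi)=\xi^4+2\xi^3-2\epsilon\xi-\epsilon .
\end{equation}
This root is simple and $p<\xi_0<1$. The ring lies on the boundary of a
region with $g_{\phi\phi}<0$. For $q=0$ the whole open segment is a
curvature singularity.

\section{Photon orbits in TS2\label{s-orb}}

Consider a photon with unit energy and axial angular momentum $b$. Let a
prime denote $N$ times the derivative with respect to the affine parameter,
and let $\tau$ be the corresponding time. Subscripts $u,\theta,s,\xi,b$
denote partial derivatives. The geodesic equations become
\begin{equation}\label{eom}
u''=\tfrac12U_u,\qquad \theta''=\tfrac12U_\theta,\qquad u'^2+\theta'^2=U,
\end{equation}
with $U=N[1/f-f(b-\omega)^2/\rho^2]$. Put
\begin{equation}
\alpha=\tfrac12P-2qb\Sigma,\qquad \beta=qsK-b\mu .
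\end{equation}
By (\ref{abc}), $\epsilon^2B/2=\mu\alpha-2q\Sigma\beta$ and
$\epsilon^2(2qsC-bA)=\mu\beta-2q\Delta s\Sigma\alpha$. On substituting
these in $U$, the factor $A$ cancels and
\begin{equation}\label{U}
U=\frac1{\Sigma^3}\left(\alpha^2-\frac{\beta^2}{\Delta s}\right).
\end{equation}
In particular, {\it the system (\ref{eom}) is analytic at the ring}. We
call its solutions orbits. An orbit that misses the ring is a null geodesic.

The axis and infinity are regular too. The function $U+b^2/s$ is analytic
at $s=0$ for $x>1$, so the angular motion is regular on the sphere. At
large distance $U+b^2/s=\xi^2/4+2\xi+O(1)$, with a remainder analytic in
$w=1/\xi$. Using $w$ as the independent variable, the equations therefore
extend analytically to $w=0$. An observer at inclination $i$ launches
orbits from $w=0$ with $\theta=i$, $b=-X\sin i$ and $\theta'=Y$, where
$(X,Y)$ are the usual coordinates of the image plane~\cite{bardeen}. An
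orbit {\it returns} if it reaches $w=0$ again. This is an open condition on
$(i,X,Y)$. Orbits with large $X^2+Y^2$ remain far away and are almost
straight.

On the equatorial plane (\ref{U}) factorizes as
\begin{equation}\label{Ueq}
U=\frac{g\,h}{4\xi^6\Delta},\qquad h=h_0-16qbc-4b^2\bar g ,
\end{equation}
where $\bar g(\xi)=g(-\xi)$, $c=2\xi^3-\epsilon\xi+\epsilon>0$, and
\[
h_0=\xi^6+6\xi^5+(16-\epsilon)\xi^4+(32-12\epsilon)\xi^3+15\epsilon\xi^2
+6\epsilon^2\xi+\epsilon(16-15\epsilon)>0 .
\]
These polynomials satisfy
\begin{equation}\label{disc}
\bar g\,h=\Delta g^2-4(b\bar g+2qc)^2 .
\end{equation}
Thus $U=0$ at the ring for every $b$. An orbit reaching the ring has zero
velocity there, and by uniqueness it is equatorial. Near the segment,
\begin{equation}\label{seg}
U=-\frac{L^2}{u^2}+V,\qquad L=\frac{q\,(2+2p-qb)}{\epsilon},
\end{equation}
where $V$ is analytic in $(u^2,\theta,b,q)$ for $s>0$, also at $q=0$. This
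follows from $\beta=\epsilon^2s^2L$ at $\Delta=0$. Hence the open segment
can be reached only for the single value $b=2(1+p)/q$.

To separate reflected photons from those passing outside the object, we
need a surface that no photon can graze from outside. Let $r>0$ solve
$r^3+3r=2q/p$, and put $x_1=\sqrt{r^2+4}$. Then $px_1^3-3px_1-2=0$, so
$x_1$ is the equatorial zero of the Weyl scalar $\Psi_2$ given in~\cite{kh}.
Also $\xi_1=px_1=2/(r^2+1)<2$. Since $\epsilon=\xi_1^3/(3\xi_1+2)$, we have
$g(\xi_1)>0$, and so $\xi_1>\xi_0$.

\begin{lemma}\label{barrier}
For every $b$, we have $U_u<0$ at all points of the surface $x=x_1$ where
$U\ge0$.
\end{lemma}

\pf{Proof}
Put $m=r^2$, $a=m+3$, $n=\epsilon^2a^2/8$, $j=(1-s)(2+s)$, and write
$b=2q+pav/2$. On the surface,
\[
\xi=\frac2{m+1},\qquad \epsilon=\frac4{(m+4)(m+1)^2},\qquad q=\frac{pra}2,
\qquad \Delta=\epsilon a,\qquad \Sigma=\epsilon(a+s).
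\]
Substitution gives $\alpha=n\hat\alpha$ and $\beta=-npa\hat\beta$, with
\[
\hat\alpha=36+m(4-s)^2-4r(a+s)v,\qquad \hat\beta=4rj+(4+ms^2)v .
\]
The derivatives at fixed $q,b,s$ are
\[
\frac{\partial\alpha}{\partial(x^2)}=4n(3-rv),\qquad
\frac{\partial\beta}{\partial(x^2)}=-2np\,[4v+r(8-4s-s^2)] .
\]
Therefore $\partial U/\partial(x^2)=-n^2Q/[\epsilon^3(a+s)^4]$, where
\[
Q=3\hat\alpha^2-8(a+s)(3-rv)\hat\alpha
+\frac{\hat\beta}{s}\Big\{4(a+s)[4v+r(8-4s-s^2)]-(4a+s)\hat\beta\Big\}.
\]
Let $\nu=12s-m(4-8s+s^2)$. The identities
\[
4(a+s)(3-rv)=\hat\alpha+\nu,\qquad 4v+r(8-4s-s^2)=\hat\beta+rs^2(3-rv)
\]
reduce $Q$ to
\[
Q=\hat\alpha^2+3\hat\beta^2+rs\hat\alpha\hat\beta
-\nu(2\hat\alpha-rs\hat\beta).
\]
By continuity this also holds on the axis, where $b=0$.

The condition $U\ge0$ reads $a\hat\beta^2\le s\hat\alpha^2$. The combination
\begin{equation}\label{D}
D=(4+ms^2)\hat\alpha+4r(a+s)\hat\beta
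=(4+ms^2)[36+m(4-s)^2]+16m(a+s)j
\end{equation}
is positive, so $\hat\alpha\ne0$. With $k=rs\hat\beta/\hat\alpha$ we have
$|k|\le s^{3/2}$, $|k|<1$, and
\begin{equation}\label{Q}
Q=3\hat\beta^2+\hat\alpha^2\left[1+k-(2-k)\frac{\nu}{\hat\alpha}\right].
\end{equation}
This is positive if $\nu/\hat\alpha\le0$. Two cases remain.

Suppose $\hat\alpha<0$ and $\nu<0$. Then $s<4-2\sqrt3$, so
$|k|<(\sqrt3-1)^3<2/5$. Moreover $v>0$, whence
$\sqrt s\,|\hat\alpha|\ge\sqrt a\,\hat\beta>4mj$. On the other hand,
$\sqrt s\,|\nu|\le4m\sqrt s\,(1-s)^2\le2m(1-s)\le mj$. Thus
$\nu/\hat\alpha<1/4$, and the bracket in (\ref{Q}) exceeds $(2+5k)/4>0$.

Suppose $\hat\alpha>0$ and $\nu>0$. Then $s>0$. Since
$4+ms^2\le(a+s)/s$, the first form of (\ref{D}) gives
$D\le\hat\alpha(1+4k)(a+s)/s$. Since $36+m(4-s)^2\ge9(a+s)$, the second
form gives
\[
D\ge(a+s)[9(4+ms^2)+16mj]\ge9(a+s)(4+ms).
\]
Finally, $3s(4+ms)-\nu=4m(1-s)^2\ge0$. Together these yield
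$\hat\alpha(1+4k)\ge3\nu$. Hence
$Q\ge3\hat\beta^2+\hat\alpha^2(1-2k)^2/3$, which is positive because
$k=0$ when $\hat\beta=0$.
\done

Let $\mathcal I$ be the set of $b$ for which $U>0$ on the equator for all
$\xi\ge\xi_1$. It is defined by the inequalities
$\sqrt\Delta\,\alpha\pm\beta>0$, which are linear in $b$, and it is a
bounded open interval containing $0$. At its end points $U$ has a zero,
which by Lemma~\ref{barrier} lies beyond $\xi_1$ and is therefore multiple.
The end points are thus the impact parameters of the counterrotating and
corotating light rings. We denote the left one by $-\ell$.

\begin{lemma}\label{ring}
We have $5<\ell<7$. For $-\ell<b\le0$, $h>0$ on $[\xi_0,\infty)$. For
$b=-\ell$, $h$ has exactly one zero $\xi_c$ in $[\xi_0,\infty)$. It
satisfies $\xi_c>2$, and there $h_\xi=0$, $h_{\xi\xi}>0$, $h_b>0$.
\end{lemma}

\pf{Proof}
Let $b\le0$. Where $\bar g\le0$, clearly $h>0$. Now $\bar g<0$ for
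$\xi\le1/2$, and $\bar g<(\xi-1)^3(\xi+1)$ for $\xi>1/2$. So $\bar g>0$
requires $\xi>1$. There (\ref{disc}) shows that $h>0$ if and only if
\[
-b<\tilde\ell(\xi)=\frac{2qc+\sqrt\Delta\,g/2}{\bar g}.
\]
From $g>(\xi+1)^3(\xi-1)$ we get
$\tilde\ell>\frac12(\xi+1)^{5/2}(\xi-1)^{-3/2}$. This bound exceeds $5$
everywhere and exceeds $7$ for $\xi\le2$. Also
$\tilde\ell(6)<(864+3\cdot1728)/864=7$. The function $\tilde\ell$ diverges
at the ends of its domain. Its minimum is therefore attained, only at
points $\xi>2$, and equals $\ell\in(5,7)$.

For $\xi\ge2$ the function $h/\xi^4$ has positive second derivative.
Indeed, $h_0/\xi^4$ does, and the other two terms contribute
\[
\xi^{-6}\left[64q|b|(\xi^3-3\epsilon\xi+5\epsilon)
+16b^2(\xi^3-6\epsilon\xi+5\epsilon)\right]\ge0 .
\]
Thus at $b=-\ell$ the zero is unique and non-degenerate. By (\ref{disc}),
$h_b=4\sqrt\Delta\,g>0$ there.
\done

For $b=-\ell$ there is consequently an orbit that leaves the
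counterrotating light ring, turns at the ring singularity at $\tau=0$, and
tends to the light ring again. Small deviations $\eta$ from the equatorial
plane along this loop obey
\begin{equation}\label{nve}
\eta''+W\eta=0,\qquad W=U_s\big|_{s=1,\;b=-\ell}.
\end{equation}

\begin{lemma}\label{scatter}
$W(\xi_c)=\Omega^2$ with $0<\Omega<7$. For each solution of (\ref{nve}),
$\eta'^2+W\eta^2$ has a limit as $\tau\to+\infty$. In terms of the data at
$\tau=0$, this limit is a positive definite form
\[
E(\eta_0,\eta_0')=e_1\eta_0^2+2e_{12}\eta_0\eta_0'+e_2\eta_0'^2
\qquad\mbox{with}\qquad e_{12}\neq0 .
\]
\end{lemma}

\pf{Proof}
We first show that $W$ increases with $\xi$. From (\ref{U}),
\begin{equation}\label{W}
W=-\frac{3\epsilon U}{\xi^2}
+\frac1{\xi^6}\left[2\alpha\alpha_s
+\frac{\beta(\beta-2\beta_s)}{\Delta}\right]=T_0+\ell T_1+\ell^2T_2 ,
\end{equation}
where
\begin{align*}
-T_0={}&1-\frac\epsilon4+\frac{6\epsilon}{\xi}+\frac{21\epsilon}{\xi^2}
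+\frac{52\epsilon-10\epsilon^2}{\xi^3}
+\frac{96\epsilon+9\epsilon^2}{2\xi^4}+\frac{42\epsilon^2}{\xi^5}\\
&+\frac{15\epsilon^2+6\epsilon^3}{\xi^6}
+\frac{24\epsilon^2-18\epsilon^3}{\xi^7}
+\frac{48\epsilon^2-45\epsilon^3}{4\xi^8},\\
-T_1={}&4q\epsilon\left(\frac5{\xi^3}+\frac9{\xi^4}-\frac{4\epsilon}{\xi^6}
+\frac{3\epsilon}{\xi^7}+\frac{3\epsilon}{\xi^8}\right),\\
T_2={}&1-\frac{6\epsilon}{\xi^4}+\frac{8\epsilon^2}{\xi^6}
-\frac{3\epsilon^2}{\xi^8}.
\end{align*}
All coefficients of $-T_0$ are positive, so $T_0$ increases. So does $T_1$,
because $\epsilon<\xi^2$, and so does $T_2$, whose derivative is
$24\epsilon\mu/\xi^9$. Hence $W(\xi_c)<W(\infty)<\ell^2<49$.

At $\xi_c$ we have $U=0$ and $\alpha,\alpha_s,\beta>0$. Since $\xi_c>2$
implies $\Delta>\xi+1>3$,
\[
\beta-2\beta_s=\ell(\Delta^2-3\epsilon q^2)
-q[\Delta^2+3\epsilon(\Delta+2\xi+2)]
>\Delta^2\left(\tfrac{11}{12}\ell-4\right)>0 .
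\]
Thus $W(\xi_c)>0$.

Next we show that $W$ is strongly negative near the ring. Regrouping
(\ref{W}),
\[
-W=\frac{3\epsilon P\alpha}{2\xi^8}
+\frac{q^2R_0+q\epsilon\ell R_1}{\xi^8}-\ell^2T_2 ,
\]
where
\begin{align*}
R_0&=\xi^5(\xi^3-3\epsilon\xi+4\epsilon)
+3\epsilon^2[(\xi^2-2\xi-2)^2+\xi^2],\\
R_1&=\xi^5(8-3\xi)+12q^2\xi^4
+\epsilon[12\xi(\xi-1)^2(\xi+1)+6\xi^4-7\xi^2+12].
\end{align*}
Both are positive for $\xi\le2$. Furthermore,
\[
T_2=(1-x^{-2})^3(1+3x^{-2})
-\epsilon q^2\,\frac{6\xi^4-8\epsilon\xi^2+3\epsilon(1+\epsilon)}{\xi^8}
\le\frac{16}{81}x^2 .
\]
Here the last numerator is positive, and we used $z(1-z)^2\le4/27$ and
$(1-z)(1+3z)\le4/3$ for $z=x^{-2}$. Put $F=\epsilon P/\xi^5$ and
$G=\alpha/\xi^3$. Then $G\ge\sqrt U$ and $G\ge Fx^2/2$. As
$64\ell^2/243<13$, we obtain
\begin{equation}\label{Wlow}
-W\ge\tfrac32\,G\,(F-13/F)\qquad(\xi_0\le\xi\le2).
\end{equation}

At the ring, $\epsilon=\kappa\xi_0^3$ with $\kappa=(\xi_0+2)/(2\xi_0+1)$.
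Since $\xi_0<1$,
\[
\frac{P}{\xi_0^2}=\xi_0^2+4\xi_0+8+\kappa\xi_0(1+4\xi_0-2\xi_0^2)
\ge2(\xi_0^2+3\xi_0+4).
\]
It follows that $F(\xi_0)\ge14$, because
\[
(\xi_0+2)(\xi_0^2+3\xi_0+4)-7(2\xi_0+1)=\xi_0^3+\xi_0^2+(2\xi_0-1)^2 .
\]
The function $P/\xi^2$ has derivative $2g/\xi^3\ge0$, and
$\xi\le\xi_0e^{u-u_0}$, where $u_0$ is the value of $u$ at the ring. Hence
$F\ge F_*=14e^{-3(u-u_0)}$. As long as $F_*\ge\sqrt{13}$ we have $\xi<2$,
and (\ref{Wlow}) gives $W\le0$. Let $\tau_*>0$ be the time at which $W$
vanishes. Using $d\tau=du/\sqrt U$,
\begin{equation}\label{J}
\mathcal J=\int_0^{\tau_*}(-W)\,d\tau
\ge\frac12\int_{\sqrt{13}}^{14}\left(1-\frac{13}{F_*^2}\right)dF_*
=\frac{(14-\sqrt{13})^2}{28}>\frac72 .
\end{equation}

For $\tau>0$, the quantity $\eta'^2+W\eta^2$ has derivative
$W'\eta^2\ge0$. It converges, since $W$ tends monotonically to
$\Omega^2>0$. As a form in $(\eta_0,\eta_0')$ it has determinant $W$, by
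conservation of the Wronskian. So $E$ is positive definite, with
determinant $\Omega^2$.

Suppose that $e_{12}=0$, so that $e_1e_2=\Omega^2$. Choose
$\eta_0=e_1^{-1/2}$ and $\eta_0'=e_2^{-1/2}$. On $[0,\tau_*]$ we have
$W\le0$, hence $\eta\ge\eta_0$ and
$\eta'(\tau_*)\ge\eta_0'+\mathcal J\eta_0$. Therefore
\[
2=E\ge\eta'(\tau_*)^2\ge4\mathcal J\eta_0\eta_0'=4\mathcal J/\Omega .
\]
By (\ref{J}) this gives $\Omega>7$, a contradiction.
\done

\section{Structure of the shadow in TS2\label{s-sh}}

A point of the image plane is {\it bright} if its null geodesic comes back
to infinity, that is, if its orbit returns and misses the ring. The
{\it shadow} is the set of all other points. A {\it hole} is a bounded
connected component of the bright set. The Kerr shadow with $|q|<1$ has no
holes. For $i=\pi/2$, the {\it horizontal diameter} is the segment $Y=0$,
$-X\in\mathcal I$, whose ends are the images of the two light rings.

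\begin{theorem}\label{main}
Let $0<|q|<1$.
\begin{enumerate}
\item[(a)] For every inclination, the TS2 shadow has a hole.
\item[(b)] For $i=\pi/2$, all but finitely many points of the horizontal
diameter have a neighborhood whose points with $Y\ne0$ lie in holes.
\item[(c)] For an interval of values of $b$ adjacent to that of the
counterrotating light ring, the reduced null geodesic flow has a horseshoe.
For $i=\pi/2$, and for all $i$ close enough to $\pi/2$, the boundary of the
shadow has Hausdorff dimension larger than $1$, and there is an interval of
$X$ for which each vertical line meets the bright set in infinitely many
components.
\item[(d)] There are constants $R,q_0>0$ with the following property. For
$i=\pi/2$, the disc $X^2+Y^2<R^2$ lies in the shadow when $q=0$, whereas
all its points with $Y\ne0$ lie in holes when $0<|q|<q_0$.
\end{enumerate}
\end{theorem}

Call a returning orbit {\it inner} if it enters the region $x<x_1$. The
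minimum of $x$ along a returning orbit depends continuously on $(i,X,Y)$.
It cannot equal $x_1$, since $u''\ge0$ at a minimum would contradict
Lemma~\ref{barrier}. Being inner is therefore a locally constant property
of returning orbits. The inner points of the image plane form a bounded
set. Consequently, {\it every bright inner point lies in a hole}.

\pf{Proof of (b)}
For $b\in\mathcal I$, the largest zero of $U$ on the equator lies in
$[\xi_0,\xi_1)$. If this zero is simple, the equatorial orbit turns there,
returns, and is inner. The same then holds for all nearby $(X,Y)$. The
orbits with $Y\ne0$ miss the ring, so they are bright.

It remains to see that a multiple zero occurs for only finitely many $b$.
At $\xi_0$ it requires $h(\xi_0)=0$, which has at most two solutions $b$.
For $\xi>\xi_0$, (\ref{disc}) gives $h_b^2=16\Delta g^2>0$ on the algebraic
curve $h=0$. The curve is thus smooth, and multiple zeros in $\xi$ are
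critical points of the function $b$ on it. A polynomial function on a
smooth real algebraic curve has finitely many critical values.
\done

\pf{Proof of (a)}
By symmetry let $i\le\pi/2$. We look for the hole on the line $X=0$. For
$b=0$, Eq.~(\ref{U}) reads
\[
U=\frac{P^2}{4\Sigma^3}
-\frac{q^2\chi}{\Delta}\left[\Delta+2\epsilon(\xi+1)\chi\right]^2,
\qquad \chi=\frac s\Sigma .
\]
The variable $\chi$ increases with $s$. The first term has derivative
$\epsilon P(4q^2s\Sigma-3P)/(4\Sigma^4)$, which is negative because
$P\ge8\Sigma$. Hence
\begin{equation}\label{force}
\theta''=U_s\sin\theta\cos\theta,\qquad U_s<0 .
\end{equation}

Call an orbit {\it neutral} if $\theta\le\pi/2$ and $\theta'\ge0$ throughout
its existence. We claim that a neutral orbit with $(i,Y)\ne(0,0)$ returns.
After a short time it stays away from the axis, and by (\ref{seg}) it then
stays away from $u=0$. At large $\xi$, an orbit with $u'\ge0$ escapes. So
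if it did not return, the orbit would stay in a compact set for all large
$\tau$. As $\theta$ is monotonic, the limit set would consist of bounded
orbits with constant $\theta$. By (\ref{force}) these would be equatorial.
But for $b=0$ the only zero of $U$ on the equator is the simple zero
$\xi_0$, so no such orbit exists.

Fix $0<i_0<\pi/2$ and consider the rectangle $i_0\le i\le\pi/2$,
$-1\le Y\le Y_1$. A non-neutral orbit first violates either $\theta'\ge0$
or $\theta\le\pi/2$. By (\ref{force}) the violation is transversal, except
at the corner $\theta=\pi/2$, $\theta'=0$, which is invariant. The two
possibilities therefore define disjoint open subsets of the rectangle. The
first contains the bottom side. The second contains the top side if $Y_1$
is large, because distant rays are almost straight, and $Y_1$ can be chosen
independently of $i_0$.

The neutral set is thus compact and meets every path from the bottom to
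the top. By the standard separation property of the
rectangle~\cite{newman}, it contains a connected set joining the left and
right sides. On the right side the only neutral point is $(\pi/2,0)$, whose
orbit is inner. All orbits of the connected set return, so all of them are
inner. In particular, there is a neutral inner orbit with $i=i_0$. It is not
equatorial, hence it is bright and lies in a hole.

For $i=\pi/2$ we perturb the equatorial orbit with $b=0$, as in the proof
of (b). For $i=0$, take neutral inner orbits $(i_n,Y_n)$ with $i_n\to0$ and
$Y_n\to Y_*$. If $Y_*>0$, the limit orbit is neutral, so it returns, and it
is inner by local constancy. It remains to exclude $Y_*=0$. In that case,
divide $\theta$ by $\max(i_n,Y_n)$ and pass to a subsequence. We obtain a
non-zero solution of $\theta''=U_s\theta$ along the ray falling down the
axis, with $\theta\ge0$ and $\theta'\ge0$ throughout. On the axis
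$-U_s\ge3\epsilon U/\Delta$, so
\[
\int(-U_s)\,d\tau\ge\int\frac{3\sqrt U}{\sinh^2u}\,du ,
\]
which diverges at $u=0$. This forces $\theta'\to-\infty$, a contradiction.
\done

\pf{Proof of (c)}
We follow the strategy of~\cite{lerman,mho,gr}, in a form that also keeps
track of the observer. For $b$ slightly larger than $-\ell$, the equatorial
$U$ has a non-degenerate minimum $\lambda^2>0$ near $\xi_c$. By
Lemma~\ref{ring}, $b$ is an analytic function of $\lambda^2$. Put
$\theta=\pi/2+\lambda\eta$. The two second order equations in (\ref{eom})
are then analytic in $(u,\eta,\lambda^2)$. At $\lambda=0$ they reduce to
the equatorial equation for $u$ together with $\eta''+W(\xi)\eta=0$.

In this limit the plane $\xi=\xi_c$, $u'=0$ is normally hyperbolic and is
filled with harmonic oscillations. By Fenichel's theorem~\cite{fenichel},
a large disc in it persists as a locally invariant manifold, with stable
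and unstable fibers, all depending smoothly on $\lambda^2$. On the
perturbed disc, $\xi-\xi_c$ and $u'$ are $O(\lambda^2)$. The constraint in
(\ref{eom}), divided by $\lambda^2$, becomes
\[
\eta'^2+\Omega^2\eta^2=1+O(\lambda^2).
\]
This curve is a periodic orbit $\Gamma_b$, hyperbolic within the
three-dimensional constraint surface. Compact pieces of its stable and
unstable manifolds converge in $C^1$ to those of the limit system. Each of
these manifolds has an inner and an outer branch.

Follow the inner branches to the section $u'=0$ near the ring. There
$U_u>0$, so the section is transversal and the constraint determines $u$
smoothly in terms of $(\eta,\eta',\lambda^2)$. As $\lambda\to0$, the trace
of the stable manifold tends to the ellipse $E(\eta,\eta')=1$. By time
reversal, the trace of the unstable manifold tends to $E(\eta,-\eta')=1$.
Since $e_{12}\ne0$, these ellipses cross transversally at four points on
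the coordinate axes. For all small $\lambda>0$, $\Gamma_b$ therefore has
transverse homoclinic orbits. They are not equatorial, so they miss the
ring.

We now use the following standard consequence~\cite{pt}. A hyperbolic
periodic orbit of a smooth three-dimensional flow that has a transverse
homoclinic orbit belongs to a horseshoe. Any curve crossing its stable
manifold transversally contains a Cantor set of positive Hausdorff
dimension, made of points asymptotic to the horseshoe. Transverse
intersections with the stable manifold of the periodic orbit are dense in
this Cantor set.

The outer branches extend to infinity, since they do so at $\lambda=0$. The
trace of the stable one at $w=0$ is $C^1$-close to an ellipse centered at
the origin of the $(\eta,\eta')$ plane, because the limit equation for
$\eta$ is linear. The vertical line $X=-b/\sin i$ of the image plane is the
line $\eta=(i-\pi/2)/\lambda$ of this plane. For $i=\pi/2$ it crosses the
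trace transversally. If we fix a closed interval of small positive
$\lambda$, the same holds for all $i$ close enough to $\pi/2$.

Each of these vertical lines thus contains a Cantor set of positive
dimension, whose rays are trapped forever and belong to the shadow.
Consider a point of it at which the line crosses the stable manifold of
$\Gamma_b$. The neighboring rays on one side follow $\Gamma_b$ and leave
along the outer unstable branch, so they are bright. By density, the whole
Cantor set lies in the boundary of the shadow, and the line has infinitely
many bright components.

Finally, for a plane set $S$, almost every vertical section has Hausdorff
dimension at most $\max(0,\dim S-1)$~\cite{falconer}. Our sections have
positive dimension for an interval of $X$. So the boundary has dimension
larger than $1$.
\done

\pf{Proof of (d)}
Regard $u$ as the radial coordinate of a vector ${\bf u}\in\mathbb R^2$. By
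(\ref{seg}), the orbits are the projections of the solutions of the
Hamiltonian
\[
\tfrac12\left(|{\bf u}'|^2+\theta'^2-V\right),\qquad V=U+L^2/u^2,
\]
with zero energy and angular momentum $L$ in the ${\bf u}$-plane. This
system is smooth at ${\bf u}=0$, and it depends smoothly on $(b,q)$ near
$(0,0)$. At $q=b=0$ we have $L=0$ and
$V=(x+1)^8/[4(x^2-y^2)^3]>0$. The equatorial solution then passes through
${\bf u}=0$ with non-zero speed and continues to infinity.

Hence there are $R,q_0>0$ such that all solutions with $X^2+Y^2<R^2$ and
$|q|<q_0$ stay near the equator, enter $x<x_1$, and reach infinity again.
For $q=0$ we have $L=0$, so each of them crosses ${\bf u}=0$, where the
geodesic ends on the curvature singularity. For small $q\ne0$ we have
$L\ne0$, so none of them reaches ${\bf u}=0$. Those with $Y\ne0$ also miss
the ring, and they are bright and inner.
\done

\section{Discussion\label{s-disc}}

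Theorem~\ref{main} does not conflict with the outer contour found
in~\cite{by}. For instance, at $q=0.7$ the function $\tilde\ell$, evaluated
at the tabulated light ring $x=7.66$, gives the tabulated impact parameter
$6.55$. What fails is the identification of the interior of that contour
with captured photons. Crossing the photon capture radius does not imply
capture. A ray tracer that discards photons at a spheroid $x=x_*\ge x_1$
misses every inner ray, and with them all the holes constructed above.

One may worry that the holes rely on the causality violating region, which
new physics could replace by a material surface, as suggested
in~\cite{by}. Part (a) survives this modification. For $b=0$ we have
$U=Ng_{\phi\phi}/\rho^2$. By (\ref{force}), $\theta'$ does not vanish at any
finite point of the bright rays used in the proof of (a). Hence $U>0$ and
$g_{\phi\phi}>0$ along them, and also along nearby rays. If the ring and
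the region $g_{\phi\phi}<0$ are replaced by a perfect absorber, these rays
remain bright and no new ones appear. The shadow then still has a hole at
every inclination.

Part (d) shows that the static solution is a poor model for slow rotation.
An arbitrarily small spin turns the absorbing segment into a centrifugal
barrier, and a bright area of at least $\pi R^2$ opens in the middle of the
shadow.

Our results have some limits. We have not estimated the width of the holes,
the flux through them, or the value of the Hausdorff dimension. The fractal
boundary is proved only for inclinations near $\pi/2$. We have not treated
rotating solutions with $\delta\ge3$. Whether the holes can be detected
depends on their size and on the opacity of the accreting gas, and deciding
this requires ray tracing that follows photons through the reflection.

\section{Conclusions\label{s-con}}

The TS2 shadow had been distinguished from the Kerr one by a flattening of
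a few per cent, which is lost for an observer on the axis, who sees a circle
in both cases. We have proved that the two shadows have different topology
for every spin $0<|q|<1$ and every viewing angle. Seen edge-on, the TS2
shadow is cut by a bright band along its horizontal diameter and has a
fractal boundary, generated by chaotic photon orbits. Unlike the size of
the shadow, these properties do not depend on a measurement of the mass or
of the distance of the object.

\end{document}
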